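# A CALCULUS FOR SHADOWS OF FOUR-DIMENSIONAL 2-HANDLEBODIES AND THREE-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turaev represents 4-dimensional 2-handlebodies by shadows, that is, simple polyhedra with gleams, and gives three local moves which preserve the manifold. We determine the equivalence relation that these moves generate. Two shadows with non-empty singular set are related by the moves if and only if their handlebodies are related by 2-deformations (slides, births and deaths of handles of index at most 2). This holds also with a framed trivalent graph on the boundary. We then show that five local moves relate any two shadows of a closed oriented 3-manifold. Such a calculus was known for simply connected shadows only.

## 1. Introduction

Simple polyhedra have long been used to turn questions about manifolds into combinatorics. Matveev [12] and Piergallini [14] proved that the $2\to3$ move relates any two special spines of a 3-manifold with at least two vertices. Matveev also proved that this move and a $1\to2$ move generate 3-deformation of abstract special polyhedra [12, §1.3]. Between these two settings lies Turaev's theory of shadows [17]. A shadow is a simple polyhedron whose regions carry half-integers, called gleams. It determines an oriented 4-manifold, its thickening, and thereby a 3-manifold, the boundary of the thickening.

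The thickening is preserved by three moves, denoted $0\to2$, $1\to2$ and $2\to3$, and also called lune, hexagon and pentagon. Turaev proved that any two shadows of a 4-manifold are related by these moves together with a stabilization, which adds a 2-sphere and changes the thickening [17, Theorem IX.1.7]. It has remained an open problem to determine which shadows are related by the three moves alone.

D. Thurston asked whether these are all the special shadows of a given 4-manifold [16, Question 19]. A positive answer had been claimed in the preprint [4], but the question is recorded as open in [16] and again in [3]. The latter paper proves equivalence for the shadows obtained from isotopic links in a 3-manifold.

For 3-manifolds, Costantino and Thurston showed that simply connected shadows with the same boundary are related by the three moves and two bubble moves [16, Theorem 2]. To change the fundamental group, Costantino uses a further move which is not local, since it involves a cylinder crossed by arbitrarily many strands [5].

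Here we determine the equivalence generated by Turaev's moves, and we give a finite local calculus for 3-manifolds with no restriction on the fundamental group.

We first outline the method. Every shadow gives a handle decomposition of its thickening. In the opposite direction, following Turaev and [4, Theorem 3.1], one projects the attaching link of the 2-handles onto a spine of a 3-dimensional handlebody. The main difficulty is to show that every shadow is equivalent to one of this form, because a closed polyhedron has no free edge from which to start cancelling handles. Three things prevent a shadow from being the spine of an oriented 3-manifold: the twisting of its singular set, its gleams and its boundary. We move each of them onto small regions, which we then regard as sheets attached to the rest. What remains is a spine, and there the Matveev–Piergallini theorem performs all the cancellations.

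We now state the results. All shadows are connected and have non-empty singular set; no move applies to a surface. Let $\mathcal S$ be the set of shadows, possibly with boundary, modulo the three moves. Let $\mathcal H$ be the set of connected oriented 4-dimensional 2-handlebodies with a possibly empty framed trivalent graph on the boundary, modulo 2-deformations.

**Theorem 1.1.** *Thickening induces a bijection $h:\mathcal S\to\mathcal H$.*

A closed shadow is *special* if it has a vertex and all its regions are disks.

**Theorem 1.2.** *Two equivalent special shadows are related by a sequence of moves in which every shadow is special.*

Thurston associates a collapsible shadow, the movie surface, with each presentation of a knotted trivalent graph by tetrahedra and Möbius bands [16]. Part a) below therefore relates any two such surfaces for the same graph, provided they have non-empty singular set.

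**Corollary 1.3.**

a) *Any two collapsible shadows of the same framed trivalent graph in $S^3$ are related by the three moves.*

b) *The three moves relate all the special shadows of a 4-manifold if and only if all its handle decompositions without 3- and 4-handles are 2-equivalent.*

For 3-manifolds we add two moves, defined in 7.1. The *blow-up* creates a bubble with gleams $0$ and $1$. The *trading move* exchanges two fixed polyhedra, each bounded by one circle: a bubble with gleams $1$ and $-1$, and an abalone with a hole.

**Theorem 1.4.** *The thickenings of two closed shadows have homeomorphic oriented boundaries if and only if the shadows are related by the three moves, the trading move and the blow-up. The blow-up can be avoided exactly when the thickenings have the same signature.*

### Comments and open questions

a) We do not decide whether two shadows of the same 4-manifold are always equivalent. Corollary 1.3 b) shows that this is exactly the question whether 3-handles are needed to relate 2-handlebodies. Gompf conjectured that they are, already for $B^4$ [7].

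b) A finite presentation of the algebra of knotted trivalent graphs, due to Bar-Natan and Thurston, is announced in [13, §12.4]. Corollary 1.3 a) concerns movie surfaces, and the intermediate shadows in our proof need not be collapsible. It would be interesting to keep them so.

c) A move like the trading move, with neither side contractible, is unavoidable. Suppose a move exchanges two blocks with the same boundary and one block is contractible. The common boundary is then a homology sphere. The other block is a 2-handlebody, so it has trivial $H_1$, and the move preserves $H_1$ of the thickening. Such moves cannot relate shadows of $S^2\times B^2$ and $S^1\times B^3$.

d) Bobtcheva and Piergallini [2] identify 2-handlebodies up to 2-deformation with the closed morphisms of a braided category freely generated by a Hopf algebra object. By Theorem 1.1, these morphisms also classify closed shadows.

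### Contents

1. Introduction
2. The set $\mathcal H$ of 2-handlebodies
3. The set $\mathcal S$ of shadows
4. From shadows to handlebodies
5. From handlebodies to shadows
6. The reduction to a spine. Proofs of Theorem 1.1 and Corollary 1.3
7. From handlebodies to 3-manifolds. Proof of Theorem 1.4
8. Appendix: proof of Proposition 3.7
9. Appendix: proof of Theorem 1.2

## 2. The set $\mathcal H$ of 2-handlebodies

**2.1.** We work in the PL category, which is equivalent to the smooth one in these dimensions. Unless otherwise stated, manifolds are compact, connected and oriented, and their homeomorphisms preserve the orientation. We put $I=[-1,1]$. A *framed graph* in a 3-manifold is a trivalent graph, with circle components allowed, together with a possibly non-orientable surface of which it is a spine.

A 2-handlebody with a graph on its boundary is described by a triple $(H,L,\Gamma)$. Here $H$ is a 4-dimensional 1-handlebody, $L\subset\partial H$ is the framed attaching link of the 2-handles, and $\Gamma\subset\partial H-L$ is a framed graph. The set $\mathcal H$ consists of these triples modulo:

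- (h1) homeomorphisms of triples and isotopies of $L\cup\Gamma$;
- (h2) slides of a component of $L$, or of an edge of $\Gamma$, over another component of $L$;
- (h3) boundary connected sum with $S^1\times B^3$ away from $L\cup\Gamma$, with the addition to $L$ of the curve $S^1\times\{pt\}\subset S^1\times S^2$.

The framing in (h3) is immaterial up to (h1). This is the usual 2-equivalence [2, 8]. The deformations involving only 0- and 1-handles are absorbed in (h1), and by the following lemma they account for all of it up to isotopy.

**Lemma 2.2.** *If $V$ is a 3-dimensional handlebody, every homeomorphism of $\partial(V\times I)$ is isotopic to the restriction of $f\times\mathrm{id}$ for some homeomorphism $f$ of $V$.*

*Proof.* By Laudenbach [11], the mapping class group of $\#_g\,S^1\times S^2$ is an extension of $\mathrm{Out}(F_g)$ by the group generated by the twists about the $g$ standard spheres. The Nielsen generators of $\mathrm{Out}(F_g)$ are induced by slides, flips and permutations of the 1-handles of $V$. The sphere twists are the doubles of the twists about the meridian disks of $V$. □

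## 3. The set $\mathcal S$ of shadows

**3.1.** Let $Y$ be the cone on three points and $C$ the cone on the edges of a tetrahedron. The *local models* are a disk, $Y\times I$ and $C$. Standardly embedded in the 3-ball, they divide it into 2, 3 and 4 *chambers* respectively.

A compact polyhedron $X$ is *simple* if every point has a neighbourhood homeomorphic to an open subset of a local model. The points corresponding to the boundaries of the models form a trivalent graph $\partial X$, and $X$ is *closed* if this graph is empty. The singular set $\operatorname{Sing}X$ is made of *edges* and *vertices*, and the components of its complement are the *regions*. The local sheets at a singular point are called *wings*. There are three at an edge and six at a vertex.

**3.2.** A 3-dimensional regular neighbourhood $M_P$ of a local model $P$ is the mapping cylinder of a map onto $P$. The fibre over $x$ has one point in each of the $k$ chambers at $x$. Hence $M_P\times I$ is the mapping cylinder of a map onto $P$ whose fibre over $x$ is the graph $\Theta_k$ with $k$ edges joining two *poles*. We call $M_P\times\{0\}$ a *slice* and $M_P\times\{1\}$ the *top face*.

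A *thickening* of $X$ is an oriented 4-manifold $W$, given as the mapping cylinder of a map $\pi:E\to X$ locally isomorphic to these models. Then $\partial X\subset\partial W$, and $E$ is the exterior of $\partial X$ in $\partial W$. The part of $W$ over a subpolyhedron is its *block*. A *shadow* is a connected simple polyhedron with non-empty singular set, together with a thickening and a framing of $\partial X$.

Along the boundary of a region, the slices and the framing determine a line in the normal plane. The *gleam* of the region is half the obstruction to extending this line field. We use Turaev's reconstruction theorem in the following form ([17, Chapter IX], [6, §3]):

*A regular neighbourhood of a locally flat simple polyhedron in an oriented 4-manifold is a thickening. A thickening is determined by the gleams, up to a homeomorphism commuting with $\pi$.*

Thus shadows are identified with polyhedra with gleams.

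The fibres over a region are circles. Over an edge with wings $a,b,c$, the edges of $\Theta_3$ sweep out three *walls* $[ab]$, $[bc]$, $[ac]$, which meet along two *polar lines*. Over a vertex, each edge of $\Theta_4$ corresponds to a chamber, and three walls meet along it.

**3.3.** An *attaching graph* for $X$ is a compact graph $\Lambda\subset E$ whose vertices are either trivalent or are ends lying on $\partial E$. Some of its circle components may be framed and *marked*. We call $\Lambda$ *generic* if:

- it misses the polar lines and the fibres over the vertices of $X$;
- it is transverse to the walls and has no vertex on them;
- $\pi|_\Lambda$ is injective over $\operatorname{Sing}X\cup\partial X$, and is a regular diagram over the regions.

For generic $\Lambda$, attach 2-handles to $W$ along the marked components. Let $X[\Lambda]$ be the union of $X$, the mapping cylinder of $\pi|_\Lambda$ and the cores of these handles. It is a locally flat simple polyhedron. Its new vertices lie at the double points of $\pi(\Lambda)$, at the images of the trivalent vertices, and at the points where $\pi(\Lambda)$ crosses an edge.

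The unmarked part of $\Lambda$ is added to the boundary graph. The framing of the boundary graph plays a passive role: it is given once and carried along by all isotopies. Moving $\Lambda$ through generic graphs, for instance along the fibres, changes $X[\Lambda]$ only by ambient isotopy.

**Lemma 3.4.**

a) *Let $U\subset E$ be a small regular neighbourhood of the union of $\Lambda$ with the fibres over the new vertices. The ambient manifold of $X[\Lambda]$ is a thickening of it, with the mapping cylinder structure unchanged on $E-U$. Suppose that $\Lambda'$ meets $U$ only in radial segments ending on the unmarked part of $\Lambda$, and that $\Lambda\cup\Lambda'$ is generic. Then*
$$X[\Lambda][\Lambda']=X[\Lambda\cup\Lambda'].$$
*Every attaching graph for $X[\Lambda]$ is isotopic to such a $\Lambda'$.*

b) *Let $R$ be a region whose closure is an embedded disk disjoint from $\partial X$, an embedded disk meeting $\partial X$ in one edge, or an embedded annulus meeting $\partial X$ in one boundary circle. Deleting $R$ leaves a simple polyhedron $X_0$, and $X=X_0[\Lambda]$, where $\Lambda$ is respectively a marked knot, an arc or an unmarked circle.*

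*Proof.* a) At a point of $\Lambda$ over a region, take a normal disk containing a segment of the fibre. The fibre over the new edge point is the union of the boundary of this disk with the part of the old fibre outside it. This is a copy of $\Theta_3$, whose poles lie in the two directions of the old fibre. The smaller concentric circles become the fibres over the new sheet, and each 2-handle is the product block over its core. Over the new vertices we use the standard model. Nothing changes outside $U$.

A radial end segment of $\Lambda'$ projects to a segment crossing the new sheet. In a slice, the sheet attached along it is the cross-section of a chamber, just as in $X[\Lambda\cup\Lambda']$. This proves the equality.

Finally, the altered part of the exterior is a regular neighbourhood of the union of the new boundary with a 1-complex, made of belt circles and pieces of fibres. General position pushes any attaching graph out of it, apart from radial end segments.

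b) The region contains at most one wing at each singular point. Deleting a wing turns an edge point into a regular point and a vertex into an edge point. In the slices, the deleted wing is a mapping cylinder sheet over what is left. A small thickening of $X_0$ built on these slices therefore meets $R$ in the cylinder over a generic $\Lambda$. The rest of $W$ is a 2-handle with core in $R$ in the first case, and a collar in the others. □

**3.5.** Each of Turaev's moves slides the attaching curve of one sheet over a local model $P$ (see [5] for pictures). It replaces $P[\gamma]$ by $P[\gamma']$, where $\gamma$ and $\gamma'$ are isotopic arcs with the same ends and with embedded projections. We record the sequence of wings visited by the projection.

- **$0\to2$.** Here $P=Y\times I$, and an arc over $a$ is pushed through the wall $[ab]$. Thus $a$ becomes $aba$.
- **$1\to2$.** Here $P=Y\times I$, and an arc crossing $[ab]$ is pushed across a polar line. Thus $ab$ becomes $acb$.
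- **$2\to3$.** Here $P=C$, the wings $a,b,c$ bound a chamber, and an arc crossing $[ab]$ is pushed across the corresponding edge of $\Theta_4$. Thus $ab$ becomes $acb$.

The polyhedra $P[\gamma]$ and $P[\gamma']$ are collapsible, and both thicken to a ball. The isotopy identifies their boundaries, which form a connected planar graph in $S^3$. Applying a move means substituting one of these blocks for the other, away from $\partial X$. The manifold $W$ does not change. We write $X\sim X'$ for the equivalence generated by the moves, and $\mathcal S$ for the set of its classes.

The moves $0\to2$ and $2\to3$ take place in a slice, so the small region which they create has gleam $0$ and no other gleam is added. The move $1\to2$ creates a bigon of gleam $\varepsilon=\pm\frac12$. It adds $-\varepsilon$ to the four wings along the edges of the bigon, and $\varepsilon$ to the other two. We allow both signs; one follows from the other and $2\to3$ [4, Remark 2.2].

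**3.6.** Let $\alpha$ be a proper arc in a region, with distinct ends in the interior of edges. A normal line field along $\alpha$, agreeing with the slices at the ends, extends these to a single slice. In this slice there is a $0\to2$ move which cuts the region along $\alpha$. We call it the *lune along $\alpha$*. Every $0\to2$ move arises in this way.

Let $Q(X)$ be the union of the slices along $\operatorname{Sing}X$. This is a possibly non-orientable 3-manifold, depending only on the polyhedron. The lune adds to it a 1-handle along $\alpha$, and a second one around the new bigon which does not affect orientability. A half-turn of the line field switches the first handle between its two orientation types, and transfers gleam $\frac12$ from one side of $\alpha$ to the other.

A closed shadow can be made special by lunes, cutting all its regions into disks. If $Q(X)$ is orientable, the line fields can be chosen to keep it so.

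**Proposition 3.7.** *If two generic attaching graphs $\Lambda_0,\Lambda_1$ are isotopic in $E$, with the ends staying in their fibres, then $X[\Lambda_0]\sim X[\Lambda_1]$. Moreover, a curl can be inserted by moves in any edge of any shadow.*

In the last statement we view the edge as the attaching curve of one wing on the disk formed by the other two. For links in a 3-dimensional neighbourhood of a spine, compare [17, Chapter VIII] and [3]. We need arbitrary gleams and isotopies in the whole of $E$, and we give the proof in Section 8. From now on $X[\Lambda]$ denotes an equivalence class also when $\Lambda$ is not generic.

**Lemma 3.8.** *If $X'$ is obtained from $X$ by a move, then $X[\Lambda]\sim X'[\Lambda]$ for every attaching graph $\Lambda$.*

*Proof.* The block of the move meets $E$ in the exterior of a connected planar graph. This is a handlebody, so $\Lambda$ can be isotoped off it. Then $X[\Lambda]$ and $X'[\Lambda]$ differ by the same move. □

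## 4. From shadows to handlebodies

**4.1.** The thickening $W$ is a regular neighbourhood of a copy of $X$ pushed into its interior. So a triangulation of $X$ gives a handle decomposition of $W$ with an $i$-handle for each $i$-simplex. Together with the framed graph $\partial X$, it defines an element $h(X)\in\mathcal H$.

An elementary collapse, or the amalgamation of two cells across a common face, cancels a pair of handles of index at most 2. Since any two triangulations have a common subdivision, $h(X)$ does not depend on the triangulation.

**Proposition 4.2.** *If $X\sim X'$, then $h(X)=h(X')$.*

*Proof.* Consider one move. Choose triangulations in which the two exchanged pieces are subcomplexes, and which agree on their common boundary and outside them. Both pieces are collapsible, so the handles of either one cancel down to a single 0-handle. In both cases this is a slight enlargement of the block of the move, and the remaining handles are attached to it in the same way. □

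## 5. From handlebodies to shadows

Let $Z$ be a closed simple spine of a 3-manifold $M$, with non-empty singular set. Every 3-manifold with boundary has one [12, §1.1]. A mapping cylinder structure on $M$ makes $M\times I$ a thickening of $Z=Z\times\{0\}$, with all gleams zero. We call this a *flat shadow of $M$*.

**Lemma 5.1.** *Any two flat shadows $Z,Z'$ of $M$ are equivalent. If $M$ is a handlebody, then $Z[\Lambda]\sim Z'[\Lambda]$ for every attaching graph $\Lambda\subset\partial(M\times I)$.*

*Proof.* By lunes inside $M$, make both spines special with at least two vertices. The Matveev–Piergallini theorem [12, 14] (see also [1]) says that two such spines are related by isotopy and by $2\to3$ moves and their inverses, performed in $M$. These are shadow moves, which proves the first assertion.

Each move alters the mapping cylinder structure of $M$ only in a ball. By Lemma 3.8 and Proposition 3.7, we can carry $\Lambda$ along the whole sequence without changing its isotopy class.

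At the end we have two mapping cylinder structures on $M$ over the same spine $Z'$. They are conjugate by a homeomorphism $k$ which fixes $Z'$ pointwise and preserves the chambers. Cutting $M$ along $Z'$ gives a collar of $\partial M$, on one end of which $k$ is the identity. So $k|_{\partial M}$ is homotopic, hence isotopic, to the identity. If $M$ is a handlebody, the same follows for $k$, and $k\times\mathrm{id}$ changes $\Lambda$ by an isotopy. □

**5.2.** Given $(H,L,\Gamma)$, identify $H$ with $V\times I$, where $V$ is a 3-dimensional handlebody. Choose a flat shadow $Z$ of $V$, mark the components of $L$, and put
$$\sigma(H,L,\Gamma)=Z[L\cup\Gamma]\in\mathcal S.$$

**Proposition 5.3.** *This defines a map $\sigma:\mathcal H\to\mathcal S$, and $h\circ\sigma$ is the identity.*

*Proof.* Put $\Lambda=L\cup\Gamma$. The class $Z[\Lambda]$ depends only on the isotopy class of $\Lambda$ by Proposition 3.7, and is independent of $Z$ by Lemma 5.1. By Lemma 2.2, a different identification of $H$ with $V\times I$ replaces $\Lambda$, up to isotopy, by $(f\times\mathrm{id})(\Lambda)$. Then
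$$Z[\Lambda]\cong f(Z)[(f\times\mathrm{id})(\Lambda)]\sim Z[(f\times\mathrm{id})(\Lambda)].$$
So $\sigma$ is independent of the choices and invariant under (h1).

For (h2), let $K$ be the component over which we slide, and let $\Lambda_0,\Lambda_1$ be the rest of the graph before and after the slide. They are isotopic in the boundary of the thickening of $Z[K]$. By Lemma 3.4 a) and Proposition 3.7,
$$Z[K\cup\Lambda_0]=Z[K][\Lambda_0]\sim Z[K][\Lambda_1]=Z[K\cup\Lambda_1].$$

For (h3), let $V'$ be the boundary connected sum of $V$ with a solid torus, and let $Z'$ be a flat shadow of $V'$. The new component $K$ can be taken to be a longitude of the solid torus in $\partial V'\times\{0\}$, with the surface framing. Then $Z'[K]$ is a flat shadow of the manifold obtained by attaching a 2-handle to $V'$ along $K$, which is again a handlebody. Its thickening, with the graph $\Lambda$, is homeomorphic to $(H,\Lambda)$. By the invariance under (h1), the shadow $Z'[K\cup\Lambda]=Z'[K][\Lambda]$ represents $\sigma(H,L,\Gamma)$.

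It remains to compute $h(Z[\Lambda])$. The sheets over $\Gamma$ collapse, and the disks over $L$ give the 2-handles attached along $L$. The spine $Z$ contributes the product with $I$ of a handle decomposition of $V$ without 3-handles. By the Reidemeister–Singer theorem [15], any two such decompositions of $V$ are related by 2-deformations, and one of them has no 2-handles. Hence $h(Z[\Lambda])=(H,L,\Gamma)$. □

## 6. The reduction to a spine

**6.1.** Call a shadow *presentable* if its class is in the image of $\sigma$. We shall use repeatedly the following fact:

$(*)$ *If $X$ is presentable, so is $X[\Lambda]$ for every attaching graph $\Lambda$.*

Indeed, suppose $X\sim Z[\Lambda_0]$. Lemma 3.8 gives $X[\Lambda]\sim Z[\Lambda_0][\Lambda']$ for some $\Lambda'$. By Lemma 3.4 a), after an isotopy of $\Lambda'$ this is $Z[\Lambda_0\cup\Lambda']$.

**Proposition 6.2.** *Every shadow is presentable.*

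*Proof.* We treat four classes of shadows, in increasing generality.

*Step 1: flat shadows.* Write the 3-manifold $M$ as a handlebody $V$ with 2-handles attached along a link $K\subset\partial V$. Give $K$ the surface framing. If $Z$ is a flat shadow of $V$, then $Z[K]$ is a flat shadow of $M$. It is presentable by definition, and by Lemma 5.1 so is every flat shadow of $M$.

*Step 2: closed shadows with $Q(X)$ orientable.* By 3.6 we may assume that $X$ is special. The boundary of each region determines a two-sided curve on the orientable surface $\partial Q(X)$, so all gleams are integers.

In each region $R$ choose a small arc, with both ends on one edge, which cuts off a half-disk. Take these half-disks pairwise disjoint. The lune along such an arc turns the half-disk into a monogon, bounded by a loop at a new vertex. Choose the line field so that the monogon receives the whole gleam of $R$. Since this gleam is an integer, only full turns are needed, and the resulting shadow $X'$ still has $Q(X')$ orientable. All its regions other than these monogons have gleam zero.

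The monogons have disjoint embedded closures. Deleting them gives a closed simple polyhedron $X_0$, and $X'=X_0[L]$ by Lemma 3.4 b). The thickening of $X_0$ is obtained from $Q(X')\times I$ by attaching a 2-handle for each remaining region of $X'$. These handles are attached along curves in $\partial Q(X')\times\{0\}$, with the surface framing because the gleams vanish. So the thickening is $M\times I$, where $M$ is an oriented 3-manifold with spine $X_0$. Thus $X_0$ is flat, and $X$ is presentable by Step 1 and $(*)$.

*Step 3: closed shadows.* Again we may assume that $X$ is special. Orient arbitrarily the slice at each vertex, and call an edge *bad* if these orientations do not extend across it. By Proposition 3.7 we can insert a curl in each bad edge. Each curl bounds a monogon. Deleting the monogons gives a shadow $X_0$ with $X\sim X_0[L]$.

We compute the effect on a bad edge. Let its wings be $a,b,c$, where $c$ is attached to the disk $a\cup b$ and the curl points into $a$. Four half-edges meet at the crossing of the curl: the incoming one, the outgoing one and the two ends of the loop. The corner opposite to the monogon belongs to $b$, and the two lateral corners belong to $a$. Deleting the monogon joins $a$ to $c$ along the loop.

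At the first end of the loop, this connects the incoming wing $c$ to the outgoing wing $a$. At the second end, it connects the incoming wing $a$ to the outgoing wing $c$. The wing $b$ passes straight through.

So $X_0$ has the same singular graph as $X$, with the wings along each bad edge reconnected by a transposition. A transposition of the legs of $Y$ reverses the orientation of its planar neighbourhood. Hence $Q(X_0)$ is orientable, and Step 2 and $(*)$ apply.

*Step 4: shadows with boundary.* If $\partial X$ has a vertex, it has an edge $e$ with distinct ends. In the adjacent region take an arc close and parallel to $e$, joining the two singular edges that issue from the ends of $e$. The lune along this arc cuts off a triangle with one side $e$ and with embedded closure. By Lemma 3.4 b), $X\sim X_0[\gamma]$, where $\partial X_0$ has two fewer vertices.

If $\partial X$ is a non-empty union of circles, choose one of them. The adjacent region also meets an edge, because $X$ is connected and has non-empty singular set. Take an arc which leaves this edge, runs around the chosen circle and returns next to its starting point. The lune along it cuts off an embedded annulus. So $X\sim X_0[\gamma]$, where $\partial X_0$ has one fewer circle.

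In both cases $X_0$ is connected and has non-empty singular set. Induction, Step 3 and $(*)$ complete the proof. □

**6.3.** *Proof of Theorem 1.1.* The map $h$ is well defined by Proposition 4.2. By Proposition 5.3 we have $h\circ\sigma=\mathrm{id}$, and $\sigma$ is surjective by Proposition 6.2. So $h$ and $\sigma$ are inverse bijections. □

**6.4.** *Proof of Corollary 1.3.* If $X$ is collapsible, its handles cancel down to one 0-handle, and $h(X)=(B^4,\emptyset,\partial X)$. This proves a). Part b) follows from Theorem 1.1, since every closed shadow is equivalent to a special one. □

## 7. From handlebodies to 3-manifolds

**7.1.** Let $U_+$ and $U_-$ denote split unknots with framings $+1$ and $-1$. The *blow-up* replaces $X$ by $X[U_+]$, where $U_+$ is marked and lies over a small circle in a region. This is one of the two bubble moves of [5, 16].

To define the trading move, we take two polyhedra bounded by a circle.

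The first is $S=D[\mu]$. Here $D$ is a disk, and $\mu$ is a fibre of its thickening, framed by the nearby fibres, marked, and perturbed to lie over a small circle. Thus $S$ is a sphere, made of two disks of gleams $1$ and $-1$, with an annulus attached along their common boundary. Its thickening is $S^2\times B^2$, and $\partial S$ is isotopic to $\{pt\}\times S^1$.

The second is obtained from the *abalone*, the special spine of $B^3$ with one vertex and two regions, one of them a monogon [12, §1.1]. Remove an open disk from the other region, and call the result $T$. Give it zero gleams. It collapses onto a circle, so its 3-dimensional neighbourhood is a solid torus. The curve $\partial T$ is a longitude, because the abalone is simply connected. Hence
$$h(T)=(S^1\times B^3,\ \emptyset,\ S^1\times\{pt\}).$$

Fix a homeomorphism between the boundaries of the two thickenings which takes $\partial S$ to $\partial T$. The *trading move* uses it to substitute one block for the other.

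In Kirby calculus, the trading of 1-handles for 2-handles is needed only for cancelling pairs, and it makes one of the two blow-ups superfluous (cf. [2, §2]). The next lemma and the proof which follows it use these two observations.

**Lemma 7.2.** *Let $X$ be closed, $K$ a marked framed knot in $\partial W$, and $\mu$ its marked 0-framed meridian. Then $X[K\cup\mu]$ and $X$ are related by shadow moves and one trading move.*

*Proof.* In the boundary of the thickening of $X[K]$, the meridian $\mu$ is isotopic to a fibre over the disk which caps $K$. So $X[K\cup\mu]$ is equivalent to $X[K]$ with a small disk of this cap replaced by $S$. Trade $S$ for $T$, and call the result $X'$.

Then $X'$ is the union of $X$, $T$ and an annulus joining them. After 2-deformations, $T$ contributes a 0-handle and a 1-handle. The annulus contributes a 1-handle, which cancels this 0-handle, and a 2-handle, which runs once over the 1-handle of $T$ and cancels it. So $h(X')=h(X)$, and $X'\sim X$ by Theorem 1.1. □

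**7.3.** *Proof of Theorem 1.4.* All five moves preserve the oriented boundary. The trading move amounts to replacing a copy of $S^2\times B^2$ by $S^1\times B^3$, so it preserves the signature by Novikov additivity. This proves that the conditions are necessary.

For the converse, write $\approx$ for the equivalence generated by the three shadow moves and the trading move. For a framed link $L\subset S^3$, put $X_L=\sigma(B^4,L,\emptyset)$.

Let $X$ be a closed shadow. In a handle decomposition representing $h(X)$, choose for each 1-handle a knot which runs once over it and over no other. By Lemma 7.2 we may add these knots, together with their 0-framed meridians. The knots cancel all the 1-handles. Hence Theorem 1.1 gives $X\approx X_L$ for some $L$.

A $+1$-framed unknot with its 0-framed meridian becomes $U_+\sqcup U_-$ after one handle slide. So Lemma 7.2 and Theorem 1.1 also give
$$X_L\approx X_{L\sqcup U_+\sqcup U_-}. \tag{1}$$

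Suppose now that $L$ and $L'$ describe homeomorphic oriented 3-manifolds. By Kirby's theorem [10], there are $p,q,p',q'\ge0$ such that
$$L\sqcup pU_+\sqcup qU_-\qquad\text{and}\qquad L'\sqcup p'U_+\sqcup q'U_-$$
are related by isotopy and handle slides. Their shadows are therefore equivalent. Adding $U_+$ is a blow-up, and adding $U_-$ is achieved by (1) followed by an inverse blow-up. This proves the first assertion.

If the signatures agree, then $p-q=p'-q'$. After adding the same further unknots to both links, we have $p=q$ and $p'=q'$. Then (1) gives $X_L\approx X_{L'}$. □

## 8. Appendix: proof of Proposition 3.7

**8.1.** At each trivalent vertex of $\Lambda$ we keep two edges aligned in a smooth arc, and call the third one the *stem*. Near the ends we keep the projection of $\Lambda$ fixed.

As in the proof of Reidemeister's theorem, put the isotopy in general position with respect to $\pi$, the walls, the polar lines and the fibres over the vertices. Then the graph fails to be generic at finitely many times. At each of them one condition of 3.3 fails in codimension one, in one of the following ways.

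1. A strand is tangent to a wall.
2. A strand crosses a polar line.
3. A strand crosses an edge of the fibre over a vertex.
4. Two strands cross walls over the same point of an edge.
5. A vertex of $\Lambda$ crosses a wall.
6. Over a region, a second Reidemeister move occurs.
7. Over a region, a strand passes over or under a vertex of $\Lambda$.
8. Over a region, the projection of a stem becomes tangent to that of its arc.
9. Over a region, a third Reidemeister move occurs.
10. Over a region, a first Reidemeister move occurs.

Each event takes place in a small block containing no other strands. Events 1, 2 and 3 are the moves $0\to2$, $1\to2$ and $2\to3$ by definition. For the others, we incorporate all the sheets but one into the local model, and follow the remaining one.

**8.2.** *Events 4 to 8.* In event 6, move the two strands along the fibres to opposite sides of a slice. The first sheet forms a model $Y\times I$ with the disk, and the second performs a $0\to2$ move.

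In event 7, put the vertex with its three edges on one side of a slice, and the strand on the other. The three edges give a model $C$. The strand passes from crossing one of its edges to crossing two, in the opposite chamber. This is a $2\to3$ move.

In event 4, suppose first that the walls are different, say $[ab]$ and $[ac]$. Move both strands into the slice, where they lie on opposite sides of $a$. The first sheet gives a model $C$. The second strand performs a $2\to3$ move in the chamber bounded by $c$ and the two halves of $a$. If both strands cross $[ab]$, regard $c$ as a third sheet attached to the disk $a\cup b$. We are then in event 9.

In event 5, move the vertex and its edges into the slice. The sheet $F$ over the smooth arc gives a model $C$. The sheet over the stem is attached along an arc which comes down $F$. Its sequence of wings changes from $Fa$ to $Fba$ within one chamber, so this is a $2\to3$ move.

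In event 8, the sheet $F$ over the smooth arc forms a model $Y\times I$ with the two halves $a,b$ of the disk. At the moment of tangency, the component of the stem normal to the arc points along the fibre. By the proof of Lemma 3.4 a), this is the direction of a polar line. So the sequence $Fa$ changes to $Fba$ by a $1\to2$ move.

**8.3.** For the last two events we use arcs in the top face of a model. There the fibres are intervals over the regions and copies of $Y$ over the edges. Hence a generic arc with embedded projection is determined by that projection, up to motion along the fibres. Moreover the top face is a ball, so the framing of an arc is determined by its self-linking number. We may therefore replace the given isotopy by any other isotopy in the top face between the same arcs.

**8.4.** *Event 9.* Put two of the sheets, $F$ and $F'$, on opposite sides of a slice. They form a model $C$ with the four quadrants $q_1,q_2,q_3,q_4$ of the disk. Number the quadrants cyclically, so that $F$ separates $q_1\cup q_2$ from $q_3\cup q_4$.

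The third strand can be put in the top face. Its sequence of wings is $q_1q_2q_3$ before the event and $q_1q_4q_3$ after it.

Apply to the first sequence a $2\to3$ move in the chamber bounded by $q_1,q_2,F$, and then an inverse $1\to2$ move at the edge with wings $F,q_2,q_3$:
$$q_1q_2q_3\ \longrightarrow\ q_1Fq_2q_3\ \longrightarrow\ q_1Fq_3 .$$
Apply to the second a $2\to3$ move in the chamber bounded by $q_4,q_3,F$, and then an inverse $1\to2$ move at the edge with wings $q_1,q_4,F$:
$$q_1q_4q_3\ \longrightarrow\ q_1q_4Fq_3\ \longrightarrow\ q_1Fq_3 .$$
The two final arcs have the same embedded projection, so they give the same polyhedron.

**8.5.** *Event 10.* Join the tip of the curl to an earlier point of the same strand, by an arc on the side of the curl. A thin neighbourhood of this arc and of the curl is a disk which the strand crosses twice. The sheet over the earlier piece turns this disk into a model $Y\times I$. The curl lies over one wing $a$, and its loop points towards the edge.

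Put the curl in the top face. At its double point, the two branches lie on opposite sides of $a$. Name the other wings so that the incoming branch is on the side of $c$.

We record the sequence of wings, together with the positions along the edge at which the arc passes from each wing to the next. Orient the edge in the overall direction of the strand.

- A $0\to2$ move pushes the tip of the loop into $b$. We get $aba$, with positions $(1,-1)$ and one double point in $a$.
- A $1\to2$ move at the first passage gives $acba$, with positions $(1,2,-1)$.
- The two branches in $a$ now end on the walls $[ac]$ and $[ab]$, and each lies on the corresponding side of $a$ at the double point. So they can exchange their positions, as in event 4 with different walls. This inverse $2\to3$ move removes the double point and gives positions $(-1,2,1)$.
- The part in $b$ now cuts off a bigon between the consecutive positions $1$ and $2$. An inverse $1\to2$ move gives $aca$, with positions $(-1,1)$.
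- An inverse $0\to2$ move gives an arc embedded in $a$.

This removes the curl by moves. The argument uses only a disk with one sheet attached, so it applies at any edge of any shadow. The proof of Proposition 3.7 is complete. □

## 9. Appendix: proof of Theorem 1.2

**9.1.** A *cut system* for a closed shadow $X$ is a non-empty finite family $\mathcal A$ of disjoint arcs with line fields, as in 3.6, which have distinct ends and cut all the regions into disks. The lunes along these arcs produce a special shadow $X^{\mathcal A}$. Adding a disjoint arc to a cut system gives a cut system, and the two special shadows differ by one lune.

**Lemma 9.2.** *For any two cut systems $\mathcal A,\mathcal B$, the shadows $X^{\mathcal A}$ and $X^{\mathcal B}$ are related through special shadows.*

*Proof.* We use the standard surgery of arcs (cf. [9]). If the systems are disjoint, pass through their union. In particular we may replace $\mathcal B$ by a nearby parallel copy, and so assume general position. We argue by induction on the number of intersections.

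Follow an arc of $\mathcal B$ from one end up to its first intersection with $\mathcal A$, say with the arc $\alpha$. Let $\alpha_1$ and $\alpha_2$ run parallel to this segment, one on each side, and then parallel to $\alpha$ up to its two ends. Give them any admissible line fields. They are disjoint from $\mathcal A$, so they can be added to it.

The arcs $\alpha,\alpha_1,\alpha_2$ cut off a disk which lies on only one side of $\alpha$. So deleting $\alpha$ merges two distinct disks and leaves a cut system. This system has one fewer intersection with $\mathcal B$. □

**9.3.** *Proof of Theorem 1.2.* Consider a move from $X$ to $X'$ which increases the number of vertices.

If it is the lune along $\alpha$, choose a cut system $\mathcal A$ for $X$ disjoint from $\alpha$. If it is a $1\to2$ or a $2\to3$ move, each wing of the piece involved is a disk attached to the rest of its region along one arc. Removing these wings does not change the topology of the regions, so we can choose $\mathcal A$ disjoint from the piece.

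In all cases $\mathcal A$ is also a cut system for $X'$, and the special shadows $X^{\mathcal A}$ and $(X')^{\mathcal A}$ differ by the given move. Do this for every move of a sequence, and use Lemma 9.2 to pass between the cut systems chosen for consecutive moves. At the two ends of the sequence $X$ is special, so the lunes from $X$ to $X^{\mathcal A}$ also pass through special shadows. □
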